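# Absence of Spontaneous Mass Hierarchy and Mixing in Four-Fermion Dynamics at Any Number of Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that a flavor symmetric four-fermion force can give mass to one quark out of $n$, and that mass hierarchy and flavor mixing then appear together. We test this proposal exactly for the lattice form of the force, at any coupling and any number of colors. In every phase of the infinite-volume limit of the massless theory, all $n$ flavors condense equally or none does. If neutral vector exchanges with equal left and right couplings distinguish the flavors, the condensate stays flavor diagonal. In contrast with the Vafa–Witten and Coleman–Witten arguments, the proof does not assume that the vacuum is unique up to symmetry, and it remains valid where phases coexist.

---

A Nambu–Jona-Lasinio (NJL) force [1] acting on the $t$-quark can break the weak symmetry and make that quark heavy [2]. The lighter quarks and their mixing are left unexplained, and the heavy generation is singled out by hand.

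Dyatlov [3] proposed to remove both defects at once. A force common to $n$ massless flavors was supposed to produce the transition

$$U_L(n)\times U_R(n)\ \to\ U_L(n-1)\times U_R(n-1)\times U(1). \tag{1}$$

Weak flavor conserving vector exchanges would then turn the rank-one condensate into a nearly democratic mass matrix, with hierarchy and mixing as joint consequences. The transition (1) is absent at $N_c=\infty$. Estimates of $1/N_c$ corrections were offered in its support [4], and there are related arguments for a single heavy quark [5]. In [3] it was taken as an assumption.

The classic results on symmetry breaking patterns do not decide the matter. That of Coleman and Witten [6] concerns $N_c=\infty$. That of Vafa and Witten [7] concerns gauge theories with nonzero quark masses. Conclusions about the massless theory require, in both cases, that there be no accidental degeneracy of vacua. We shall determine the form of the condensate at finite $N_c$ and zero mass without this requirement. The answer is opposite to the one proposed in [3].

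Let $L_{i\alpha}(x)$ and $R_{k\alpha}(x)$ be chiral quark fields on a periodic cubic lattice. Here $i,k=1,\ldots,n$ are flavors, and $\alpha$ runs over the $2N_c$ values of spin and color. We take

$$H=\sum_i\big(L_i^\dagger hL_i-R_i^\dagger hR_i\big)-\frac12\sum_{x,i,k}\lambda_{ik}\{S_{ik}(x),S_{ik}^\dagger(x)\},\qquad S_{ik}=\sum_\alpha L^\dagger_{i\alpha}R_{k\alpha}, \tag{2}$$

$$\lambda_{ik}=\sum_r g_i^rg_k^r ,\qquad g_i=(g_i^1,g_i^2,\ldots)\ \text{real and nonzero}. \tag{3}$$

The hopping matrix $h$ is Hermitian, translation invariant and of finite range, and its bonds connect the lattice. An example is $h=-\sum_j\sigma_j\sin p_j$. Three remarks relate this model to [3].

1. For $\lambda_{ik}=\lambda>0$ the interaction is precisely the symmetric one of [3].

2. Eq. (3) allows every symmetric positive semidefinite matrix with positive diagonal. It includes a universal force plus any number of neutral vector exchanges with equal $L$ and $R$ couplings. All flavor numbers are conserved, so mixing could only be spontaneous.

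3. There is no bare mass. Call two flavors identical if $g_i=g_k$, and let $A$ denote a class of $n_A$ identical flavors. The group $G=\prod_AU_L(n_A)\times U_R(n_A)$ is an exact symmetry. A finite-range $h$ brings fermion doublers; a cut-off without them is considered at the end.

Let $\omega$ be any infinite-volume limit of the Gibbs states of (2), taken at bounded temperatures $1/\beta$. Zero temperature is included. The state $\omega$ decomposes into translation-ergodic states, which we call its phases [8]:

$$\omega=\int\omega_\xi\,dP(\xi),\qquad C^\xi_{ik}=\omega_\xi(S_{ik}). \tag{4}$$

In each phase, space averages over large cubes behave as numbers: the expectation of a product of such averages and one fixed observable factorizes. Different phases need not be related by any symmetry. Our result is the following.

**Theorem.** *For every $n$, every $N_c$ and all couplings (3), the condensate in almost every phase can be brought by a transformation from $G$ to the form*

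$$C=\operatorname{diag}(c_1,\ldots,c_n),\qquad c_i\ge0,\qquad c_i=c_k\ \text{ for identical flavors}. \tag{5}$$

We shall first obtain inequalities for $\omega$, then show that they hold in each phase separately, and finally solve them.

Put $a=L$ and $b=R^\dagger$, so that $S_{ik}=\sum_\alpha a^\dagger_{i\alpha}b^\dagger_{k\alpha}$. Reordering the operators gives, up to a constant,

$$H=H_0-\sum_{x,r,\alpha,\alpha'}J^r_{\alpha\alpha'}(x)\tilde J^r_{\alpha\alpha'}(x),\qquad H_0=\sum_i\big(a_i^\dagger ha_i+b_i^\dagger\bar hb_i\big), \tag{6}$$

$$J^r_{\alpha\alpha'}=\sum_ig_i^r\big(a^\dagger_{i\alpha}a_{i\alpha'}-\tfrac12\delta_{\alpha\alpha'}\big).$$

Here $\tilde J$ is the same expression in $b$, and a bar denotes complex conjugation. This is the Fierz transformation to the vector channel.

Let $\theta$ be the antilinear automorphism $a\to b$, $b\to-a$. It preserves $H$, exchanges $J$ with $\tilde J$, and sends $S_{ik}$ to $S_{ki}$. List all the operators $(J+\tilde J)/\sqrt2$ and $i(J-\tilde J)/\sqrt2$ as $Y_s$. They satisfy $\theta Y_s=Y_s$ and $H=H_0-\frac12\sum_sY_s^2$. Trotter's formula with time step $\delta$ gives

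$$e^{-\beta H}=\lim_{\delta\to0}\mathbb E\,\rho,\qquad \rho=\prod_t\Big(e^{-\delta H_0}\prod_se^{\sqrt\delta\,\varphi_{st}Y_s}\Big), \tag{7}$$

where the $\varphi_{st}$ are independent standard Gaussian variables.

In a fixed background $\varphi$, the operator $\rho$ is a positive multiple of a second-quantized one-particle matrix. This matrix acts as $w_i$ on $a_i$ and as $\bar w_i$ on $b_i$, with the same $w_i$ for identical flavors. Hence $\operatorname{Tr}\rho\propto\prod_i|\det(1+w_i)|^2\ge0$. Such positivity is familiar for attractive Hubbard and nuclear models [9]. Using it to compare correlators follows Weingarten and Vafa and Witten [7].

Call a local operator $X$ *admissible* if $\operatorname{Re}\operatorname{Tr}(X\rho)\ge0$ in every background. By continuity in the $w_i$, it is enough to check this when $\operatorname{Tr}\rho>0$.

For a cube $Q$, let $S^Q=|Q|^{-1}\sum_{x\in Q}S(x)$. For a complex flavor matrix $N$, define

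$$Z(N)=\exp\Big(\sum N_{ik}S^Q_{ik}\Big)\exp\Big(\sum\bar N_{ik}S^{Q\dagger}_{ik}\Big). \tag{8}$$

Similar generating functions are used for the chiral order parameter in QCD [10]. Write $\langle X\rangle_\rho=\operatorname{Tr}(X\rho)/\operatorname{Tr}\rho$. Let $K_i$ be the matrix $|Q|^{-1}\langle b^\dagger_{ip}b_{iq}\rangle_\rho$, where $p,q$ label site, spin and color within $Q$. The corresponding matrix for $a_i$ is $\bar K_i$.

Expand both exponentials in minors of $N\otimes1$. Wick's theorem supplies minors of $K=\bigoplus_iK_i$ and of $\bar K$, and the Cauchy–Binet formula sums the result:

$$\langle Z(N)\rangle_\rho=\det\big(1+NKN^\dagger K^\dagger\big). \tag{9}$$

Three families of admissible operators follow.

1. For real $m$ and unitary $U$,

$$X_1=Z(m\mathbf 1)-Z(mU). \tag{10}$$

Indeed, apply $|\det(1+MM'^\dagger)|^2\le\det(1+MM^\dagger)\det(1+M'M'^\dagger)$ to $M=mUKU^\dagger$ and $M'=mK$. It gives $|\langle Z(mU)\rangle_\rho|\le\langle Z(m\mathbf 1)\rangle_\rho$.

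2. For $i\ne k$,

$$X_2=-S^Q_{ii}S^Q_{kk}S^{Q\dagger}_{ik}S^{Q\dagger}_{ki}. \tag{11}$$

In (9), the monomial $N_{ii}N_{kk}\bar N_{ik}\bar N_{ki}$ arises only from $-\frac12\operatorname{Tr}(NKN^\dagger K^\dagger)^2$. Reading off its coefficient gives $\langle X_2\rangle_\rho=\operatorname{Tr}(K_iK_k^\dagger K_kK_i^\dagger)\ge0$.

3. For $i\in A$, real $m$ and $y>0$,

$$X_3=Z(m\mathbf 1_A)-n_Ay^{n_A-1}Z(m\mathbf 1_i)+(n_A-1)y^{n_A}. \tag{12}$$

Here $\mathbf 1_A$ and $\mathbf 1_i$ project on the class $A$ and on the flavor $i$. By (9), $\langle Z(m\mathbf 1_i)\rangle_\rho=\Delta\ge1$ and $\langle Z(m\mathbf 1_A)\rangle_\rho=\Delta^{n_A}$. Admissibility is then the convexity of $\Delta^{n_A}$.

Eq. (7) gives $\operatorname{Re}\omega(X)\ge0$ for each of these operators. That constrains only an average over phases, in which a rank-one phase could be outweighed by another. To separate the phases we shall reweight the auxiliary field by a square. This is the main new step.

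Let $u=(u_s(\tau))$ be a real piecewise constant source. It is nonzero for finitely many $s$, and only for $0\le\tau\le\tau_0$, with $\tau_0<\beta$ small. Put

$$e_u=\exp\sum_{s,t}\Big(\sqrt\delta\,u_s(t\delta)\varphi_{st}-\tfrac\delta2u_s(t\delta)^2\Big).$$

Shifting the Gaussian variables in (7) gives

$$\lim_{\delta\to0}\mathbb E\,e_u\rho=e^{-\beta H}D[u],\qquad D[u]=\mathrm T\exp\int_0^{\tau_0}\sum_su_s(\tau)Y_s(\tau)\,d\tau, \tag{13}$$

where $Y_s(\tau)=e^{\tau H}Y_se^{-\tau H}$. As $\delta\to0$ we also have $e_ue_v=e^{(u,v)}e_{u+v}$, with $(u,v)=\sum_s\int u_sv_s\,d\tau$.

For real numbers $\gamma_j$, the weight $(\sum_j\gamma_je_{u_j})^2$ is nonnegative. Therefore every admissible $X$ obeys

$$\sum_{j,l}\gamma_j\gamma_l\,e^{(u_j,u_l)}\operatorname{Re}\omega\big(D[u_j+u_l]\,X\big)\ge0. \tag{14}$$

The infinite-volume limit is legitimate here. For a bounded finite-range interaction, the series $Y_s(\tau)=\sum_m\tau^m\operatorname{ad}_H^mY_s/m!$ converges in norm for small $|\tau|$, uniformly in the volume [8]. Thus $D[u]$ is a norm limit of even local operators. For the same reason, $\|D[u+v]-D[u]D[v]\|\to0$ when the supports of $u$ and $v$ are moved apart.

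Now replace each $u_j$ by all its translates within a cube $Q'$, each with coefficient $\gamma_j/|Q'|$, and let $Q'$ grow. The terms of (14) are uniformly bounded, and pairs within any fixed distance form a vanishing fraction of them. For distant pairs $(u_j,u_l)=0$ and $D$ factorizes. We obtain

$$\operatorname{Re}\int\omega_\xi(f)^2\,\omega_\xi(X)\,dP(\xi)\ge0 \tag{15}$$

for $f=\sum_j\gamma_jD[u_j]$, and hence for every $f$ in the norm-closed real span of the $D[u]$.

We must check that this span is large enough to distinguish condensates. Take for $u$ a sequence of narrow pulses of areas $v_1,\ldots,v_l$ at times $\tau_1>\cdots>\tau_l$. As their widths vanish, $D[u]$ tends to $\prod_j\exp[v_jY_{s_j}(\tau_j)]$. Differentiate once in each $v_j$ at zero, then any number of times in the $\tau_j$, and let the $\tau_j$ tend to zero. These operations are limits of real linear combinations. So (15) holds on the whole real unital algebra $\mathcal B$ generated by the operators $\operatorname{ad}_H^mY_s$.

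The complex algebra $\mathcal B+i\mathcal B$ contains all $J$ and $\tilde J$ and is stable under $\operatorname{ad}_H$. It contains each interaction term of (6), so it is stable under $\operatorname{ad}_{H_0}$ as well. We now show that it contains every bilinear

$$\sum_{i\in A}a^\dagger_{i\alpha}(x')a_{i\alpha'}(x),\qquad \sum_{i\in A}b^\dagger_{i\alpha}(x')b_{i\alpha'}(x),\qquad x'\ne x. \tag{16}$$

Write $E_A(z)=\sum_{i\in A}a_i^\dagger za_i$. Repeated commutators of the $J$'s at a site $x$ give $\sum_Ap(g_A)E_A(z)$, for any traceless on-site matrix $z$ and any polynomial $p$ with $p(0)=0$. The vectors $g_A$ are distinct and nonzero, so each $E_A(z)$ can be isolated.

Choose $z$ invertible, and choose $x'\ne x$ with $h_{x'x}\ne0$. Commute $E_A(z)$ with $H_0$. Then commute the result once, or twice, with $\sum_\alpha J^r_{\alpha\alpha}(x')$, where $g_A^r\ne0$. This yields nonzero multiples of $E_A(h_{x'x}z\pm zh_{xx'})$, and hence the nonzero operator $E_A(h_{x'x}z)$.

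The matrices from $x$ to $x'$ form an irreducible representation of the two on-site algebras $sl(2N_c)$. Further commutators therefore give all of them. Commutators along a lattice path then give (16) for any two sites. The argument for $b$ is identical.

Let $F(C)$ be a real-valued polynomial in $C$ and $\bar C$ that is invariant under $G$ and under $C\to C^\dagger$. Replace each of its monomials by the corresponding product of $S$'s and $S^\dagger$'s, averaged over distinct sites of $Q$. Call the resulting operator $F^Q$.

Every invariant tensor of a unitary group is a combination of products of Kronecker symbols [11]. Hence $F^Q$ is a polynomial in the bilinears (16). The conditions on $F$ also give $\theta F^Q=F^Q$. Since $\theta$ is antilinear and fixes $\mathcal B$, it follows that $F^Q\in\mathcal B$.

Insert $f=F^Q$ and one of the operators (10)–(12) into (15), and let $Q$ grow. All averages become numbers, and bounded convergence gives

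$$\int F(C)^2\operatorname{Re}X(C)\,d\nu(C)\ge0. \tag{17}$$

Here $\nu$ is the distribution of $C^\xi$, and $Z(N)$ has become $\exp\big(2\operatorname{Re}\sum N_{ik}C_{ik}\big)$.

The measure $\nu$ has compact support. It is invariant under $G$, and the symmetry $\theta$ makes it invariant under $C\to C^\dagger$. In (17) we may therefore replace $\operatorname{Re}X$ by its average $[X](C)$ over the compact group generated by these transformations. Invariant polynomials are dense among invariant continuous functions, so $F^2$ can approximate the negative part of $[X]$. Consequently

$$[X_1](C)\ge0,\qquad [X_2](C)\ge0,\qquad [X_3](C)\ge0 \tag{18}$$

at every point of the support of $\nu$, for all values of the parameters. These are the inequalities for a single phase.

It remains to solve (18). Fix $C$, and choose $U$ so that $\sum U_{ik}C_{ik}=\|C\|_1$, the sum of the singular values. In the first inequality let $m\to\infty$. The growth rate of each average is set by the maximum of its exponent on the orbit. Hence the orbit contains a matrix $C'$ with $\operatorname{Re}\operatorname{Tr}C'\ge\|C'\|_1$.

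Such a matrix is Hermitian and positive semidefinite. Because it is Hermitian, the orbit is a single $G$-orbit. We may therefore take $C\ge0$ from now on.

Next take $i\in A$ and $k\in B$ in different classes. Averaging (11) over the four independent unitary groups gives

$$[X_2]=-\frac{\operatorname{Tr}\big(C_{AA}C_{AB}C_{BB}C_{AB}^\dagger\big)}{n_A^2n_B^2}=-\frac{\big\|C_{AA}^{1/2}C_{AB}C_{BB}^{1/2}\big\|_2^2}{n_A^2n_B^2}, \tag{19}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. By (18) this must vanish. For $C\ge0$, the columns of $C_{AB}$ lie in the range of $C_{AA}$, and those of $C_{AB}^\dagger$ lie in the range of $C_{BB}$. It follows that $C_{AB}=0$.

Finally, put $y=[Z(m\mathbf 1_i)]$ in the third inequality. It becomes $[Z(m\mathbf 1_A)]\ge[Z(m\mathbf 1_i)]^{n_A}$. As $m\to\infty$, this says that the sum of the singular values of $C_{AA}$ is at least $n_A$ times the largest of them. They are therefore all equal, and $C_{AA}$ is a multiple of the unit matrix. This proves (5).

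The theorem and its proof have several consequences.

- For universal coupling the condensate has rank $0$ or $n$. Neither (1) nor any other splitting of the flavors occurs among the phases of $\omega$, even at a first-order transition. With this cut-off, the range of couplings conjectured in [3,4], where one massive quark has the lowest energy, does not exist at any $N_c$.

- For couplings (3) that distinguish the generations, the self-energy $\lambda_{ik}C_{ik}$ is diagonal, so up and down families of this kind generate no weak mixing. Unequal couplings may still give very unequal masses. At $N_c=\infty$, for example, each $c_i$ solves its own gap equation with coupling $\lambda_{ii}$. Hierarchy is thus not necessarily accompanied by mixing.

- The absence of mixing extends to the entire equal-time chirality-changing propagator. Replace $S_{ik}$ by the density of $a_i^\dagger\kappa b_k^\dagger$, where $\kappa\ge0$ is a translation invariant kernel of finite range. In (9) this replaces $K$ by $\kappa^{1/2}K\kappa^{1/2}$, with $\kappa$ restricted to $Q$. The rest of the proof is unchanged, with well separated sites used in $F^Q$. Such kernels span all finite-range ones. Hence $\omega_\xi\big(L^\dagger_{i\alpha}(x)R_{k\alpha'}(x')\big)=0$ whenever $i$ and $k$ are not identical.

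- The failure of (1) is not caused by doubling. The inequality $\operatorname{Re}\omega(X_2)\ge0$ uses no locality. It holds for every Hermitian $h$, including the SLAC derivative [12], which has exactly linear dispersion. Take universal coupling, let $Q$ be the whole box, and put $t_l=\operatorname{Tr}(CC^\dagger)^l$. Averaging over $U_L(n)\times U_R(n)$ gives

$$[X_2]=\frac1{2n^2}\left(\frac{t_1^2-t_2}{(n-1)^2}-\frac{t_1^2+t_2}{(n+1)^2}\right),\qquad\text{so that}\qquad\langle t_2\rangle\le\frac{2n}{n^2+1}\,\langle t_1^2\rangle \tag{20}$$

  in the infinite-volume limit. A rank-one vacuum has $t_2=t_1^2$ and violates (20) for all $n\ge2$.

The theorem describes the phases of $\omega$. It does not exclude a state of exactly the same energy density that receives zero weight in every such limit. For universal coupling, however, such a state can never have a larger condensate than the flavor symmetric one.

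To see this, add $-\sum_{x,i}m_i(S_{ii}+S_{ii}^\dagger)$ to $H$, with $m_i\ge0$, and let $\epsilon(m_1,\ldots,m_n)$ be the ground state energy density. The trace in each background becomes a product $\prod_iW(m_i)$.

A nonzero term of $W$ contains $l$ factors $a^\dagger b^\dagger$ and $l$ factors $ba=-ab$. Separating the $a$'s from the $b$'s gives another sign $(-1)^l$. Each term is thus a squared modulus, and $W\ge0$.

Let $c_*$ be the largest singular value of $C$ over all translation invariant ground states. Hölder's inequality and the variational principle give

$$\epsilon(m,\ldots,m)-\epsilon(0)\le n\big[\epsilon(m,0,\ldots,0)-\epsilon(0)\big]\le-2nmc_* . \tag{21}$$

As $m\to0$, the ground states with equal masses therefore tend to a ground state with $\operatorname{Re}\operatorname{Tr}C\ge nc_*$, that is, with $C=c_*\mathbf 1$. A rank-one state can at best be exactly degenerate with this one, and any small universal mass lifts it.

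Our treatment has two further limits. First, the unequal $L$ and $R$ couplings allowed in [3] generally violate (3). When their flavor dependent part tends to zero, however, their ground states tend to those of the symmetric model. Apart from the exact degeneracy just described, the expansion around (1) then has no starting point. Second, the NJL model is not renormalizable. A different cut-off may amount to adding operators, such as eight-fermion terms, that destroy the positivity of (7). We make no claim about those theories.

We conclude that the four-fermion force (2) produces no spontaneous splitting of identical flavors and no spontaneous mixing of distinct ones, however large the $1/N_c$ corrections may be. A dynamical explanation of the quark spectrum along the lines of (1) needs strong interactions outside this class.

**References**

[1] Y. Nambu and G. Jona-Lasinio, Phys. Rev. **122**, 345 (1961).

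[2] V.A. Miransky, M. Tanabashi and K. Yamawaki, Phys. Lett. **B221**, 177 (1989); W.A. Bardeen, C.T. Hill and M. Lindner, Phys. Rev. **D41**, 1647 (1990).

[3] I.T. Dyatlov, *Mass Hierarchy and Mixing as Results of Simultaneous Dynamical Breaking of Chiral and Flavor Symmetries*, hep-ph/9705458.

[4] I.T. Dyatlov, hep-ph/9505237; JETP **82**, 181 (1996).

[5] G. Preparata and S.-S. Xue, Phys. Lett. **B377**, 124 (1996); S.-S. Xue, Phys. Lett. **B721**, 347 (2013).

[6] S. Coleman and E. Witten, Phys. Rev. Lett. **45**, 100 (1980).

[7] C. Vafa and E. Witten, Nucl. Phys. **B234**, 173 (1984); D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983).

[8] O. Bratteli and D.W. Robinson, *Operator Algebras and Quantum Statistical Mechanics* (Springer), Vol. 1, Sec. 4.3, and Vol. 2, Sec. 6.2; for lattice fermions, H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).

[9] E.H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); G.H. Lang, C.W. Johnson, S.E. Koonin and W.E. Ormand, Phys. Rev. **C48**, 1518 (1993); C. Wu and S.-C. Zhang, Phys. Rev. **B71**, 155115 (2005).

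[10] H. Leutwyler and A. Smilga, Phys. Rev. **D46**, 5607 (1992); V. Azcoiti, V. Laliena and X.-Q. Luo, Phys. Lett. **B354**, 111 (1995).

[11] H. Weyl, *The Classical Groups* (Princeton University Press, 1939).

[12] S.D. Drell, M. Weinstein and S. Yankielowicz, Phys. Rev. **D14**, 1627 (1976).
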